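\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Assumption}{Assumption}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\mv}[1]{\boldsymbol{\mathrm{#1}}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\hb}{\hat{\beta}_n}
\newcommand{\nuS}{\nu_{\cS X}}
\newcommand{\gn}[1]{\|#1\|_{\Sigma_n}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
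\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{\bf Infill limits of generalized least squares\\ for point observations with a misspecified covariate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a spatial covariate acts on the response through an operator that changes its smoothness, its estimated coefficient can tend to zero or to infinity under infill asymptotics. Bolin and Wallin found the limit in all cases when eigenbasis coefficients are observed. They proved some of the cases for point observations and conjectured the others, among them all those with divergence. We determine when the conjecture is true. For a Gaussian covariate on a compact metric space, we prove almost sure convergence to zero and divergence in probability for every dense sequence of locations. For Mat\'ern fields these results cover the whole conjectured range of both behaviors. For quasi-uniform locations on a closed manifold, all the limits hold almost surely, and we find the rate of divergence. For a fixed covariate, the conjecture is true if the observations are noisy and the locations are drawn uniformly at random. Without noise it is false, even on regular grids, and we identify the exact parameter region in which it fails.
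\end{abstract}

\section{Introduction}
Regression with spatially correlated errors is the standard way of estimating the effect of a covariate $X$ from geostatistical data. Given observations $Y_1,\ldots,Y_n$ at locations $s_1,\ldots,s_n$, one fits a model with mean $\beta X(s_i)$ and Gaussian errors with covariance matrix $\mv\Sigma_n$. This gives the generalized least-squares (GLS) estimator
\begin{equation}\label{eq:gls}
\hb=(\mv X^\top\mv\Sigma_n^{-1}\mv X)^{-1}\mv X^\top\mv\Sigma_n^{-1}\mv Y .
\end{equation}
Its sensitivity to the spatial scales of the covariate and of the errors is a central theme in the literature on spatial confounding \citep{reich2006,paciorek2010}.

\citet{BW} studied \eqref{eq:gls} when the true mean contains $\beta\cS X$ in place of $\beta X$, for an operator $\cS$ that changes smoothness. Let $\cH$ be the Cameron--Martin space of the error field. Their main theorem concerns an arbitrary dense sequence of locations. For $X\notin\cH$, it gives $\hb\to\beta$ if $\cS X-X\in\cH$ and $\hb\to0$ if $\cS X\in\cH$. It also states a random limit for very smooth $X$. This leaves out the case where $\cS X$ is smoother than $X$ but still outside $\cH$, and it contains no case of divergence. For observations of eigenbasis coefficients they obtained a complete list of limits, which includes $\pm\infty$. They conjectured that the list remains valid for point observations in most practical situations, and asked which designs give divergence. Later work uses spectral observations \citep{huang2026}, assumes that the misspecified part of the mean lies in $\cH$ \citep{bolin2026}, or concerns consistent estimation of a slope \citep{datta2025}. To our knowledge, the conjecture has remained open.

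The answer turns out to depend on whether the covariate is random and on whether there is measurement noise.
\begin{enumerate}[(1)]
\item For a Gaussian covariate, density of the locations is enough, both for the limit zero and for $|\hb|\to\infty$ in probability (Theorem~\ref{thm:general}). For Mat\'ern fields, all the conjectured limits hold almost surely for every dense design, provided that $\cS X$ is not rougher than both $X$ and the error field (Corollary~\ref{cor:matern}). On a torus of dimension at least two, with differentiable errors and no noise, this proviso is also necessary (Proposition~\ref{prop:designs}).
\item For a Whittle--Mat\'ern covariate and a regular design, the proviso is not needed, and the rate of divergence can be computed (Theorem~\ref{thm:regular}).
\item For a fixed covariate, noisy observations and uniformly random locations, the conjecture holds throughout the range in which point values are defined on the relevant Sobolev spaces (Theorem~\ref{thm:fixed}).
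\item For a fixed covariate, no noise and regular designs, the conjecture holds in an explicit region. At every parameter value outside this region it fails on dyadic grids (Theorem~\ref{thm:fixed} and Proposition~\ref{prop:grid}).
\end{enumerate}

Section~\ref{sec:main} contains the positive results, first on general compact metric spaces and then for fractional-order covariance operators. Section~\ref{sec:counter} contains the counterexamples. Section~\ref{sec:disc} compares the results with related work and says what remains open. The proofs are collected in the appendix. Statement numbers from \citet{BW}, and our comments on those statements, refer to their 2024 preprint.

\section{Theoretical setup and main results}\label{sec:main}
We first give a result that needs no structure on the domain, the covariance function or the design. We then turn to the operator-based models for which the conjecture was made.

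\subsection{General results}
Let $\cX$ be a compact metric space and let $\epsilon$ be a centered Gaussian field on $\cX$ with a continuous and strictly positive definite covariance function $\varrho$. Its Cameron--Martin space $\cH$ is the reproducing kernel Hilbert space of $\varrho$, with inner product $(\cdot,\cdot)_\cC$. For $f\in\cH$, the Paley--Wiener integral $(\epsilon,f)_\cC$ is a centered Gaussian variable with variance $\|f\|_\cC^2$. The following assumption is in force throughout.

\begin{Assumption}\label{ass:data}
The observations are
\[
Y_i=m(s_i)+\beta\,\cS X(s_i)+\epsilon(s_i)+\sigma_e z_i,
\]
where $m\in\cH$, $\beta\neq0$, $\sigma_e\ge0$, and the $z_i$ are independent standard Gaussian variables. The covariate, the field $\epsilon$ and the sequence $\{z_i\}$ are independent. The design $\{s_i\}$ is \emph{dense}, meaning that it accumulates at every point of $\cX$, and its points are distinct if $\sigma_e=0$. The estimator is \eqref{eq:gls} with $\mv\Sigma_n=\mv K_n+\sigma_e^2\mv I$, where $\mv K_n=[\varrho(s_i,s_j)]_{i,j\le n}$.
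\end{Assumption}

Random designs are taken to be independent of everything else and are handled by conditioning. We describe a Gaussian covariate by a spectral representation in which $\cS$ acts as a multiplier.

\begin{Assumption}\label{ass:gauss}
There is Gaussian white noise $\cW$ on a $\sigma$-finite measure space $(\Xi,\pi)$ such that
\[
X(s)=\int_\Xi\phi_\omega(s)\,\cW(\mathrm d\omega),\qquad
\cS X(s)=\int_\Xi\tau(\omega)\phi_\omega(s)\,\cW(\mathrm d\omega).
\]
Here $\phi_\omega\in\cH$ for each $\omega$, $\tau\ge0$ is measurable, and both integrands belong to $L_2(\pi)$ for each $s$. The measure $\mu(\mathrm d\omega)=\|\phi_\omega\|_\cC^2\,\pi(\mathrm d\omega)$ is not zero.
\end{Assumption}

The measure $\mu$ records how the Cameron--Martin norm of $X$ is distributed over frequencies. In particular, $X$ has a version in $\cH$ if $\mu(\Xi)<\infty$. We call a centered field $U$ \emph{dominated} if there is a constant $C$ such that $\Var\sum_iw_iU(x_i)\le C\Var\sum_iw_i\epsilon(x_i)$ for all finite linear combinations. Informally, $U$ is then no rougher than $\epsilon$. This is much weaker than $U\in\cH$, since $\epsilon$ itself is dominated.

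\begin{Theorem}\label{thm:general}
Under Assumption~\ref{ass:gauss}, the following holds for every dense design and every $\sigma_e\ge0$.
\begin{enumerate}[(i)]
\item If $\mu(\Xi)=\infty$ and $\tau-c\in L_q(\mu)$ for some $c\ge0$ and some $q\in[2,\infty)$, then $\hb\to c\beta$ a.s.
\item If $\int\tau\md\mu=\infty$ and $\mu(\tau\le M)<\infty$ for all $M$, then $|\hb|\to\infty$ in probability. If in addition $\cS X$ is dominated, then $\hb\to\sign(\beta)\infty$ a.s.
\item If $\int(1+\tau)\md\mu<\infty$ and $\cS X$ is dominated, then $\hb$ converges a.s.\ to a finite random variable $\beta_\infty$ that does not depend on the design.
\end{enumerate}
\end{Theorem}

For Gaussian covariates, parts (i) and (ii) of Theorem~1 in \citet{BW} correspond to $q=2$ in part (i), with $c=1$ and $c=0$ respectively. Allowing any finite $q$ means that, in the Mat\'ern setting, an arbitrarily small amount of smoothing sends the estimate to zero. Part (ii) has no counterpart in their theorem.

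\begin{example}\label{ex:Rd}
Let $\cX$ be the closure of a bounded open subset of $\bbR^d$. Let $\epsilon$ and $X$ be stationary Mat\'ern fields with smoothness $\nu=\alpha-d/2>0$ and $p>0$, and let $\cS=(\kappa^2-\Delta)^\gamma$ on $\bbR^d$, where $p-2\gamma>0$. Assumption~\ref{ass:gauss} holds with Lebesgue measure on $\Xi=\bbR^d$, with $\tau(\omega)=(\kappa^2+|\omega|^2)^\gamma$, and with $\phi_\omega(s)$ equal to $\cos(\omega\cdot s)+\sin(\omega\cdot s)$ times the square root of the spectral density of $X$. The space $\cH$ consists of restrictions of functions in $H^\alpha(\bbR^d)$. Multiplying by a cutoff function equal to one on $\cX$, and by one supported inside $\cX$, shows that the norm of the trigonometric factor is of exact order $(1+|\omega|)^\alpha$. Hence $\mu$ has a density of order $(1+|\omega|)^{2(\alpha-p)-d}$.
\end{example}

\subsection{Fractional-order covariance operators}\label{sec:frac}
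Let $\nu_\cX$ be a strictly positive Borel probability measure on $\cX$. Let $A$ be a positive self-adjoint operator on $L_2(\cX,\nu_\cX)$ with nondecreasing eigenvalues $\lambda_j>0$ and an orthonormal basis of continuous eigenfunctions $e_j$. We write $u_j$ for the coefficients of $u$ in this basis and $\dot H^r$ for the space with norm $\|u\|_r^2=\sum_j\lambda_j^ru_j^2$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants. From here on we also assume the following.

\begin{Assumption}\label{ass:frac}
For some $d>0$, we have $\lambda_j\asymp j^{2/d}$ and $\sup_s\sum_{j\le J}e_j(s)^2\le CJ$ for all $J$. The covariance operator of $\epsilon$ is $\cC=A^{-\alpha}$ with $\alpha>d/2$. Further, $\cS e_j=\tau_je_j$, where $\tau_j\asymp\lambda_j^\gamma$ for some $\gamma\in\bbR$, and $\tau_j=1$ if $\gamma=0$.
\end{Assumption}

This is the setting of Section~2.2 in \citet{BW}, with a bound on the eigenfunctions added to make point evaluation meaningful. The bound follows from the usual on-diagonal estimate $Ct^{-d/2}$ of the heat kernel. It therefore holds for $A=\kappa^2-\Delta$ on closed manifolds, on smooth bounded domains with Neumann conditions, and on compact metric graphs. We have $\cH=\dot H^\alpha$, and the elements of $\dot H^r$ are continuous if $r>d/2$.

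For $X\ne0$, put $E_0=\sum_j\lambda_j^\alpha X_j^2$ and $E_1=\sum_j\tau_j\lambda_j^\alpha X_j^2$, and define
\begin{equation}\label{eq:star}
\beta_*=\begin{cases}
\beta&\text{if $E_0=\infty$ and $\gamma=0$},\\
0&\text{if $E_0=\infty$ and $\gamma<0$},\\
\sign(\beta)\infty&\text{if $E_1=\infty$ and $\gamma>0$},\\
\beta_\infty=\{\beta E_1+(m+\epsilon,X)_\cC\}/E_0&\text{if $E_0<\infty$ and $E_1<\infty$}.
\end{cases}
\end{equation}
The four cases are exhaustive. If $X$ is in $\dot H^p$ and in no smaller space of the scale, then $E_0=\infty$ exactly when $p<\alpha$, and $E_1=\infty$ exactly when $\gamma>p-\alpha$. Thus $\beta_*$ is the limit for eigenbasis observations in Proposition~1 of \citet{BW}. Their conjecture is that $\hb\to\beta_*$ for point observations too.

We begin with the \emph{Whittle--Mat\'ern covariate}
\begin{equation}\label{eq:WM}
X=\sum_j\lambda_j^{-p/2-d/4}\xi_je_j,\qquad p>0,\quad p-2\gamma>0,
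\end{equation}
where the $\xi_j$ are independent standard Gaussian variables. The smoothness parameters of $\epsilon$, $X$ and $\cS X$ are $\nu=\alpha-d/2$, $\nu_X=p$ and $\nuS=p-2\gamma$. Almost surely, $E_0=\infty$ exactly when $p\le\alpha$, and $E_1=\infty$ exactly when $\gamma\ge p-\alpha$. In particular, $\beta_*$ is infinite if and only if $\nuS<\nu_X\le2\nu+d-\nuS$.

\begin{Corollary}\label{cor:matern}
Let $X$ be given by \eqref{eq:WM}. For every dense design and every $\sigma_e\ge0$:
\begin{enumerate}[(i)]
\item if $\nuS\ge\min(\nu,\nu_X)$, then $\hb\to\beta_*$ a.s.;
\item if $\beta_*$ is infinite, then $|\hb|\to\infty$ in probability.
\end{enumerate}
The same holds in Example~\ref{ex:Rd}, with the same division of the parameters into four cases and with $\beta_\infty$ from Theorem~\ref{thm:general}(iii).
\end{Corollary}

To go further, we need a condition on the design. Let $|u|_n^2=n^{-1}\sum_{i\le n}u(s_i)^2$ and $\gn u^2=\mv u^\top\mv\Sigma_n^{-1}\mv u$, where $\mv u=(u(s_i))_{i\le n}$. The highest frequency that the data can resolve is of order
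\[
R_n=n^{1/d}\quad\text{if }\sigma_e=0,\qquad R_n=n^{1/(2\alpha)}\quad\text{if }\sigma_e>0 .
\]
We call a dense design \emph{regular} if, with constants that do not depend on $n$ or $u$,
\begin{align}
|u|_n^2&\le C_r\big(\|u\|_0^2+R_n^{-2r}\|u\|_r^2\big)\quad\text{for every }r>d/2,\label{eq:R1}\\
\|u\|_0^2&\le C\big(|u|_n^2+R_n^{-2\alpha}\|u\|_\alpha^2\big),\label{eq:R2}\\
\gn u&\le CR_n^\alpha|u|_n.\label{eq:R3}
\end{align}
These sampling inequalities hold for the designs in common use.

\begin{Proposition}\label{prop:regular}
\begin{enumerate}[(i)]
\item If $\sigma_e>0$ and the $s_i$ are independent draws from a $\nu_\cX$-density that is bounded away from zero and infinity, then the design is a.s.\ regular.
\item Let $\cX$ be a smooth closed Riemannian manifold of dimension $d$, with normalized volume measure, and let $A=\kappa^2-\Delta$. If the fill distance and the separation distance of $\{s_1,\ldots,s_n\}$ are both of order $n^{-1/d}$, then the design is regular for every $\sigma_e\ge0$.
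\end{enumerate}
\end{Proposition}

Let $\psi_n(x)$ equal $R_n^{2x}$ for $x>0$, $\log n$ for $x=0$, and $1$ for $x<0$.

\begin{Theorem}\label{thm:regular}
Let $X$ be given by \eqref{eq:WM} and let the design be regular. Then $\hb\to\beta_*$ a.s., for all values of $\alpha$, $p$ and $\gamma$. If $\beta_*$ is infinite, then almost surely, for large $n$,
\[
\hb/\beta\asymp\psi_n(\alpha+\gamma-p)/\psi_n(\alpha-p).
\]
\end{Theorem}

For example, if $p<\alpha$ and $\gamma>0$, the estimate grows like $n^{2\gamma/d}$ without noise and like $n^{\gamma/\alpha}$ with noise. We finally consider fixed covariates, as in the original formulation of the conjecture.

\begin{Theorem}\label{thm:fixed}
Let $\min(p,p-2\gamma)>d/2$ and let $X\in\dot H^p\setminus\{0\}$ be deterministic. Then $\hb\to\beta_*$ a.s.\ in each of the following cases:
\begin{enumerate}[(i)]
\item $\sigma_e>0$ and the $s_i$ are independent draws from $\nu_\cX$;
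\item the design is regular and
\begin{equation}\label{eq:region}
\gamma=0\quad\text{or}\quad\gamma\le\max\{p-\alpha,\ (p-\alpha)/2\}.
\end{equation}
\end{enumerate}
\end{Theorem}

The condition $\min(p,p-2\gamma)>d/2$ is the Sobolev embedding condition under which $X(s)$ and $\cS X(s)$ are defined for all $X\in\dot H^p$. Part (i) has no other restriction on the parameters.

\section{Counterexamples}\label{sec:counter}
We now show that the restrictions in the previous section are needed. In this section $\cX$ is the torus $\bbT^d=(\bbR/2\pi\bbZ)^d$, $A=\kappa^2-\Delta$, $\cS=A^\gamma$ and $\sigma_e=0$. A \emph{dyadic design} lists the points of the grids $(2\pi/k)\bbZ^d$, $k=1,2,4,\ldots$, completing each grid before starting the next. It is regular by Proposition~\ref{prop:regular}(ii).

\begin{Proposition}\label{prop:grid}
Let the design be dyadic, let $\min(p,p-2\gamma)>d/2$, and suppose that \eqref{eq:region} fails. Then there is a residual set of $X\in\dot H^p$, none of which belongs to $\dot H^{p'}$ for any $p'>p$, such that for each of them
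\[
\liminf_n\hb=-\infty\quad\text{and}\quad\limsup_n\hb=+\infty\quad\text{a.s.}
\]
\end{Proposition}

Thus \eqref{eq:region} is necessary and sufficient for the conjecture to hold for all fixed covariates and all regular designs without noise. The cause of the failure is aliasing. Two frequencies that coincide on the grid can nearly cancel in $X$ without cancelling in $\cS X$. Random phases prevent this in Theorem~\ref{thm:regular}. For Gaussian covariates, the remaining obstruction is tight clusters of locations.

\begin{Proposition}\label{prop:designs}
Let $X$ be given by \eqref{eq:WM}.
\begin{enumerate}[(i)]
\item If $d\ge2$, $\nu>1$ and $\nuS<\min(\nu,\nu_X)$, there are a dense design and a constant $c>0$ such that $\limsup_n\bbP(\hb/\beta<-M)\ge c$ for every $M$. In particular, $\hb$ does not converge to $\beta_*$ in probability.
\item If $d=1$, $\alpha=1$, $\nuS<\nu_X$ and $\nu_X+\nuS<1$, then $\beta_*$ is infinite, but there is a dense design for which $\liminf_n|\hb|=0$ with positive probability.
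\end{enumerate}
\end{Proposition}

By part (i), the condition in Corollary~\ref{cor:matern}(i) is necessary and sufficient when $d\ge2$ and $\nu>1$. The two parts together show that Corollary~\ref{cor:matern}(ii) can in general be strengthened neither to a statement about the sign nor to almost sure divergence.

Part (i) also shows that Theorem~1(iii) of \citet{BW} needs some further hypothesis. Take $\nu_X>2\alpha$, so that $X$ is in the range of $\cC$, and fix a realization of the continuous pair $(X,\cS X)$ for which $\hb$ is unbounded. Replacing $\cS$ by the rank-one operator with the same value at $X$ gives an example that satisfies their assumptions and has no finite limit.

\section{Discussion}\label{sec:disc}
The limits found by \citet{BW} are not an artifact of eigenbasis observations. For a Mat\'ern covariate, no dense sampling scheme prevents the collapse to zero or the divergence in probability. The design can only affect the sign, the mode of convergence and the existence of a finite limit, and it can do so only if $\cS X$ is rougher than both $X$ and $\epsilon$.

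Several related results should be mentioned. When $\cS$ is the identity, the threshold $\nu_X=\nu+d/2$ for consistent estimation is known. See \citet{datta2025}, who allow confounding and use difference-based estimators, and the earlier work reviewed there. \citet{huang2026} shows that GLS converges in probability to the association at the finest scale when spectral coefficients are observed. Theorem~\ref{thm:general}(i) is a counterpart for point observations. \citet{bolin2026} obtains limit laws for noisy point observations when the misspecified mean is in $\cH$, and adds a smoothed covariate to the model to remove the bias. Quadratic forms under smoothness misspecification on quasi-uniform designs are studied, for the estimation of covariance parameters, by \citet{karvonen2021} and \citet{korte2024}. The difficulty in our problem is that the numerator of \eqref{eq:gls} is an indefinite form.

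Some of the techniques are borrowed. Lemma~\ref{lem:bilinear} combines sampling inequalities, in the spirit of \citet{NWW}, with the duality argument of \citet{schaback1999}. The comparison of empirical and population forms in Proposition~\ref{prop:regular}(i) and Theorem~\ref{thm:fixed}(i) follows the usual analysis of kernel ridge regression \citep{caponnetto2007,fischer2020}.

We have treated one covariate and a known covariance function, and two cases are not settled even in this setting. First, we do not know the exact boundary of the design-free region in Corollary~\ref{cor:matern}(i) when $d=1$ or $\nu\le1$. Second, for independent random locations without noise and $\nuS<\min(\nu,\nu_X)$, we prove that $|\hb|$ diverges wherever this was conjectured, but we determine neither its sign nor whether the finite limit holds in the remaining range.

\appendix
\section{Collected proofs}
We write $\langle f,g\rangle_n=\mv f^\top\mv\Sigma_n^{-1}\mv g$ and
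\[
N_n=\langle\cS X,X\rangle_n,\qquad D_n=\gn X^2 .
\]
Constants $c,C>0$ may change from line to line. We use the following known inequalities.
\begin{enumerate}[(F1)]
\item A nonzero polynomial $Q$ of degree at most two in a Gaussian vector satisfies $\bbP\{|Q|\le x(\pE Q^2)^{1/2}\}\le C\sqrt x$, with an absolute constant $C$ \citep[Theorem~8]{carbery2001}.
\item For such $Q$ and $k\ge2$, $\pE|Q|^k\le C_k(\pE Q^2)^{k/2}$ \citep[Theorem~5.10]{janson1997}.
\item If $\pE|Z_n-Z_l|^4\le(u_n-u_l)^2$ for all $l<n$, where $u_n$ is nondecreasing, then $\pE\max_{l<k\le n}|Z_k-Z_l|^4\le C(u_n-u_l)^2$ \citep[Theorem~1]{moricz1976}.
\item Consider a sum of independent positive semidefinite $J\times J$ matrices of norm at most $L$, whose mean has its spectrum in $[c_1,c_2]$. The sum has its spectrum in $[c_1/2,2c_2]$ with probability at least $1-2Je^{-c_1/(8L)}$ \citep[Theorem~1.1]{tropp2012}.
\item For $n\ge2$ independent copies of a bounded random element $V$ of a separable Hilbert space, the sample mean is within $C\{n^{-1/2}(\pE\|V\|^2)^{1/2}+n^{-1}\sup\|V\|\}\log n$ of $\pE V$ with probability at least $1-n^{-2}$ \citep[Theorem~6.14]{steinwart2008}.
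\end{enumerate}

\subsection{General results}
The Cholesky factors of the matrices $\mv\Sigma_n$ are nested. Hence there are functionals $\ell_i$, each a linear combination of the evaluations at $s_1,\ldots,s_i$, such that
\begin{equation}\label{eq:innov}
\langle f,g\rangle_n=\sum_{i\le n}\ell_i(f)\ell_i(g).
\end{equation}
Applied to the errors $\epsilon(s_i)+\sigma_ez_i$, they give independent standard Gaussian variables $\zeta_i$. Put $P_nf=\sum_{i\le n}w_i\varrho(\cdot,s_i)$, where $\mv w=\mv\Sigma_n^{-1}\mv f$. Then $(P_nf,g)_\cC=\langle f,g\rangle_n$ for $g\in\cH$, and $P_nf$ is the minimizer in
\begin{equation}\label{eq:var}
\gn f^2=\min_{u\in\cH}\Big\{\|u\|_\cC^2+\sigma_e^{-2}\sum_{i\le n}(f-u)(s_i)^2\Big\}.
\end{equation}
If $\sigma_e=0$, the second term is read as an interpolation constraint. For $g\in\cH$ and $\mv w=\mv\Sigma_n^{-1}\mv g$, the function $g-P_ng$ takes the values $\sigma_e^2\mv w$ on the design, so
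\begin{equation}\label{eq:defect}
\|g\|_\cC^2-\gn g^2=(g,g-P_ng)_\cC=\|g-P_ng\|_\cC^2+\sigma_e^2|\mv w|^2 .
\end{equation}
The first lemma, which is standard, reduces all our statements to statements about $N_n/D_n$.

\begin{Lemma}\label{lem:reduce}
(a) For continuous $f$, $\gn f$ increases to $\|f\|_\cC$, which is read as $\infty$ if $f\notin\cH$.

(b) Let $X$ be fixed with $D_n>0$ for large $n$. Then $B_n=\hb-\beta N_n/D_n$ converges a.s.\ to a finite limit. The limit is $0$ if $D_n\to\infty$, and it is $(m+\epsilon,X)_\cC/\|X\|_\cC^2$ if $X\in\cH$.
\end{Lemma}

\begin{proof}
(a) By \eqref{eq:var}, $\gn f$ is nondecreasing and at most $\|f\|_\cC$. Suppose that its limit $L$ is finite. A subsequence of $P_nf$ converges weakly in $\cH$, hence pointwise, to some $u$ with $\|u\|_\cC\le L$ and $\sum_i(f-u)(s_i)^2\le\sigma_e^2L^2$. Since $f-u$ is continuous and the design is dense, $f=u$.

(b) We have $D_nB_n=\langle m,X\rangle_n+\sum_{i\le n}\ell_i(X)\zeta_i$. The first term is at most $\|m\|_\cC D_n^{1/2}$ in modulus, and by \eqref{eq:innov} it converges if $D_n$ is bounded. The second term has the law of a Brownian motion observed at the times $D_n$. This proves convergence, and the limit $0$ if $D_n\to\infty$. If $X\in\cH$, the first term tends to $(m,X)_\cC$ by (a) and polarization. The second equals $(\epsilon,P_nX)_\cC+\sigma_e\mv w^\top\mv z$ with $\mv w=\mv\Sigma_n^{-1}\mv X$. By \eqref{eq:defect}, it tends to $(\epsilon,X)_\cC$ in mean square.
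\end{proof}

Now let Assumption~\ref{ass:gauss} hold. Put $\mu_n(\mathrm d\omega)=\gn{\phi_\omega}^2\pi(\mathrm d\omega)$, so that $\mu_n\uparrow\mu$ by Lemma~\ref{lem:reduce}(a). For a multiplier $g$, let $X_g(s)=\int g(\omega)\phi_\omega(s)\cW(\mathrm d\omega)$. Then $\pE\langle X_g,X_h\rangle_n=\int gh\md\mu_n$. In particular,
\[
t_n:=\pE D_n=\mu_n(\Xi)\uparrow\mu(\Xi),\qquad T_n:=\pE N_n=\int\tau\md\mu_n\uparrow\int\tau\md\mu .
\]
By (F1), $D_n>0$ a.s.\ as soon as $t_n>0$, so Lemma~\ref{lem:reduce}(b) applies conditionally on the covariate. If $\mu(\Xi)<\infty$, expanding $\phi_\omega$ in an orthonormal basis of $\cH$ gives a version of $X$ with $\pE\|X\|_\cC^2=\mu(\Xi)$.

\begin{Lemma}\label{lem:fluct}
Suppose that $X_g$ is dominated, and let $Z_n=\langle X_g,X\rangle_n-\int g\md\mu_n$. If $\mu(\Xi)=\infty$, then $Z_n=o(t_n)$ a.s. If $\mu(\Xi)<\infty$, then $Z_n$ converges a.s.\ to a limit that does not depend on the design.
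\end{Lemma}

\begin{proof}
The variable $Z_n$ is the double Wiener integral of $k_n(\omega,\omega')=g(\omega)\langle\phi_\omega,\phi_{\omega'}\rangle_n$. For $l<n$, let $\mv U$ and $\mv V$ be the covariance matrices of $(\ell_i(X_g))_{l<i\le n}$ and $(\ell_i(X))_{l<i\le n}$. Domination and $\mv K_n\le\mv\Sigma_n$ give $\mv U\le C\mv I$. By \eqref{eq:innov},
\[
\pE(Z_n-Z_l)^2\le2\|k_n-k_l\|_{L_2(\pi\otimes\pi)}^2=2\tr(\mv U\mv V)\le C\tr\mv V=C(t_n-t_l).
\]
Thus (F2) and (F3) give $\pE\max_{l<k\le n}|Z_k-Z_l|^4\le C(t_n-t_l)^2$, also for $l=0$ with $Z_0=t_0=0$.

If $t_n\to\infty$, the probability that $|Z_n|>2^{3k/4}$ for some $n$ with $t_n<2^{k+1}$ is at most $C2^{-k}$. The Borel--Cantelli lemma gives $Z_n=O(t_n^{3/4})$ a.s. If $t_n$ is bounded, $Z_n$ is a.s.\ Cauchy and $k_n$ is Cauchy in $L_2(\pi\otimes\pi)$. The limit of $Z_n$ is then the double Wiener integral of the pointwise limit $g(\omega)(\phi_\omega,\phi_{\omega'})_\cC$ of $k_n$.
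\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Let $g=\tau-c$. The Cauchy--Schwarz inequality gives $|N_n/D_n-c|^2\le\gn{X_g}^2/D_n$. Since $\mu_n\le\mu$, H\"older's inequality gives
\[
\pE\gn{X_g}^2=\int g^2\md\mu_n\le\|g\|_{L_q(\mu)}^2\,t_n^{1-2/q}.
\]
Split the indices into the finite blocks $\{n:2^k\le t_n<2^{k+1}\}$. If block $k$ is not empty, let $n_k$ and $n_k'$ be its first and last elements. By (F1) and Markov's inequality,
\[
\bbP(D_{n_k}\le k^{-4}2^k)\le Ck^{-2},\qquad
\bbP\big(\|X_g\|_{\Sigma_{n_k'}}^2\ge k^22^{k(1-2/q)}\big)\le Ck^{-2}.
\]
Both $D_n$ and $\gn{X_g}$ are nondecreasing in $n$. Almost surely, for all large $k$ and all $n$ in block $k$, we therefore have $D_n\ge k^{-4}2^k$ and $|N_n/D_n-c|^2\le k^62^{-2k/q}$. Lemma~\ref{lem:reduce}(b) completes the proof.

(ii) For each $M$ we have $t_n\le\mu(\tau\le M)+T_n/M$. As $T_n\to\infty$, it follows that $t_n/T_n\to0$. Since $(\pE N_n^2)^{1/2}\ge T_n$, Markov's inequality and (F1) give, for all $M,x>0$,
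\[
\bbP(|N_n|\le MD_n)\le\bbP(D_n>t_n/x)+\bbP(|N_n|\le Mt_n/x)\le x+C\Big(\frac{Mt_n}{xT_n}\Big)^{1/2}.
\]
Letting $n\to\infty$ and then $x\to0$ shows that $|N_n|/D_n\to\infty$ in probability. The same holds for $|\hb|$, because $B_n$ converges.

Suppose now that $\cS X$ is dominated. Splitting $\Xi$ according to whether $\tau\le1$ gives
\[
\Var\sum_iw_iX(x_i)\le\mu(\tau\le1)\Var\sum_iw_i\epsilon(x_i)+\Var\sum_iw_i\cS X(x_i),
\]
so $X$ is dominated too. Lemma~\ref{lem:fluct}, with $g=\tau$ and $g=1$, gives $N_n=T_n+O(t_n)$ and $D_n=O(t_n)$ a.s. Hence $N_n/D_n\to+\infty$ a.s.

(iii) Here $X\in\cH$ and $D_n\to\|X\|_\cC^2>0$ a.s. By Lemma~\ref{lem:fluct}, $N_n$ converges a.s.\ to a limit $N_\infty$ that does not depend on the design. Thus $\hb\to\{\beta N_\infty+(m+\epsilon,X)_\cC\}/\|X\|_\cC^2$.
\end{proof}

\subsection{Fractional-order covariance operators}
Summing over dyadic blocks in Assumption~\ref{ass:frac} gives, for $R\ge1$ and $t>d/2$,
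\begin{equation}\label{eq:weyl}
\sup_s\sum_{\lambda_j\le R^2}e_j(s)^2\le CR^d,\qquad
\sup_s\sum_{\lambda_j>R^2}\lambda_j^{-t}e_j(s)^2\le CR^{d-2t}.
\end{equation}
Throughout this subsection, $R=R_n$.

\begin{proof}[Proof of Corollary~\ref{cor:matern}]
Assumption~\ref{ass:gauss} holds with counting measure on the positive integers and $\phi_j=\lambda_j^{-p/2-d/4}e_j$, so $\mu(\{j\})\asymp j^{2(\alpha-p)/d-1}$. Both here and in Example~\ref{ex:Rd}, $\mu(\Xi)=\infty$ if and only if $p\le\alpha$, and $\int\tau\md\mu=\infty$ if and only if $\gamma\ge p-\alpha$. If $\gamma<0$, then $\tau\in L_q(\mu)$ for large $q$. If $\gamma>0$, the sets $\{\tau\le M\}$ have finite measure. Part (ii), and part (i) for $p\le\alpha$ and $\gamma\le0$, now follow from Theorem~\ref{thm:general}.

In the other cases of (i) we have $\nuS\ge\nu$. Comparing spectral variances shows that $\cS X$ is dominated, and parts (ii) and (iii) of Theorem~\ref{thm:general} apply. For \eqref{eq:WM}, the limiting kernel in Lemma~\ref{lem:fluct} is diagonal, so $N_\infty=E_1$.
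\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
For each fixed $n$ the three inequalities hold with some constant, so it is enough to consider large $n$. If $\sigma_e>0$, then \eqref{eq:R3} follows from $\mv\Sigma_n\ge\sigma_e^2\mv I$.

(i) Fix $r>d/2$ and put $a_j=1+R^{-2r}\lambda_j^r$. Define
\[
Q(u)=\sum_ja_ju_j^2=\|u\|_0^2+R^{-2r}\|u\|_r^2,\qquad Q_n(u)=|u|_n^2+R^{-2r}\|u\|_r^2 .
\]
By \eqref{eq:weyl}, there is an integer $L$ such that $\sup_s\sum_{j>J}e_j(s)^2/a_j\le1/n$ for $J=n^L$ and large $n$. The vector $\Phi(s)=(a_j^{-1/2}e_j(s))_{j\le J}$ satisfies $|\Phi(s)|^2\le CR^d$. Apply (F4) to the matrices
\[
n^{-1}\big\{\Phi(s_i)\Phi(s_i)^\top+\operatorname{diag}(1-1/a_j)\big\},\qquad i\le n .
\]
The mean of their sum lies between $c\mv I$ and $C\mv I$, and the exceptional probability $2J\exp(-cn^{1-d/(2\alpha)})$ is summable. Almost surely, for large $n$, we thus have $Q_n\asymp Q$ on the span of $e_1,\ldots,e_J$. The part of a general $u$ that is orthogonal to this span has squared supremum norm at most $Q(u)/n$. Hence $Q_n\asymp Q$ on all of $\dot H^r$ for large $n$. Taking $r=\alpha$ gives \eqref{eq:R2}. Taking all rational $r$ gives \eqref{eq:R1}, since that inequality for one $r$ implies it for all larger $r$.

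(ii) The spaces $\dot H^r$ are now the usual Sobolev spaces. Let $h=n^{-1/d}\le1/R$. The Voronoi cell of $s_i$ has volume of order $1/n$ and lies in a ball $U_i$ of radius $Ch$ around $s_i$, and these balls have bounded overlap. For $r>d/2$,
\begin{equation}\label{eq:amalgam}
\frac1n\sum_{i\le n}\sup_{U_i}u^2\le C\big(\|u\|_0^2+h^{2r}\|u\|_r^2\big).
\end{equation}
Indeed, the Sobolev embedding on unit cubes gives $\sum_{k\in\bbZ^d}\sup_{k+[0,1]^d}u^2\le C\|u\|_{H^r(\bbR^d)}^2$. Rescaling by $h$ and using a finite atlas with a partition of unity gives \eqref{eq:amalgam}, and hence \eqref{eq:R1}.

For \eqref{eq:R2}, write $u=u'+u''$, where $u'$ contains the terms with $\lambda_j\le(\eta/h)^2$ and $\eta\in(0,1)$. Compare $u'$ on each cell with $u'(s_i)$, and apply \eqref{eq:amalgam} to the first derivatives of $u'$. This gives
\[
\|u'\|_0^2\le C|u'|_n^2+Ch^2\big(\|u'\|_1^2+h^{2\alpha}\|u'\|_{\alpha+1}^2\big)\le C|u'|_n^2+C\eta^2\|u'\|_0^2 .
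\]
Fix $\eta$ so small that the last term can be absorbed. By \eqref{eq:amalgam}, $|u''|_n^2+\|u''\|_0^2\le Ch^{2\alpha}\|u\|_\alpha^2$, and \eqref{eq:R2} follows.

Finally, let $\sigma_e=0$. Interpolate $u$ by a sum $v$ of smooth bumps with disjoint supports of radius $ch$. Then $\|v\|_k\le C_kh^{-k}|u|_n$ for integers $k\ge0$, and by H\"older's inequality also for $k=\alpha$. Now \eqref{eq:var} gives \eqref{eq:R3}.
\end{proof}

The next lemma compares point observations with observations of the eigenbasis coefficients up to frequency $R$. Let $u^\flat=\sum_{\lambda_j\le R^2}u_je_j$ and $u^\sharp=u-u^\flat$, and put
\[
\tn u^2=R^{-2\alpha}\|u^\flat\|_{2\alpha}^2+R^{2\alpha}|u^\sharp|_n^2,\qquad
\Delta_n(f,g)=\langle f,g\rangle_n-(f^\flat,g^\flat)_\cC .
\]
We also write $\bar r=\min(r,2\alpha)$.

\begin{Lemma}\label{lem:bilinear}
For a regular design, $|\Delta_n(f,g)|\le C\tn f\,\tn g$. Moreover, for $r>d/2$,
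\begin{equation}\label{eq:tn}
\tn u\le CR^{\alpha-\bar r}\|u\|_r,\qquad
\sum_j\lambda_j^{-r}\tn{e_j}^2\le CR^{2\alpha+d-2\bar r}.
\end{equation}
\end{Lemma}

\begin{proof}
We bound the terms obtained by splitting $f$ and $g$. First, \eqref{eq:R3} gives $|\langle f^\sharp,g^\sharp\rangle_n|\le CR^{2\alpha}|f^\sharp|_n|g^\sharp|_n$.

Next, every $u$ satisfies $|P_nu|_n\le|u|_n$ and $\|P_nu\|_\alpha\le\gn u\le CR^\alpha|u|_n$. Thus $\|P_nu\|_0\le C|u|_n$ by \eqref{eq:R2}, and
\[
|\langle f^\sharp,g^\flat\rangle_n|=|(P_nf^\sharp,g^\flat)_\cC|\le\|P_nf^\sharp\|_0\|g^\flat\|_{2\alpha}\le C|f^\sharp|_n\|g^\flat\|_{2\alpha}.
\]
The other mixed term is symmetric.

Last, the form $F(u,v)=(u,v)_\cC-\langle u,v\rangle_n$ is positive semidefinite on $\cH$. Let $v\in\dot H^{2\alpha}$ and $\mv w=\mv\Sigma_n^{-1}\mv v$. Then $|v-P_nv|_n^2=\sigma_e^4|\mv w|^2/n\le CR^{-2\alpha}\sigma_e^2|\mv w|^2$. By \eqref{eq:R2} and \eqref{eq:defect}, $\|v-P_nv\|_0^2\le CR^{-2\alpha}F(v,v)$. Since also $F(v,v)\le\|v\|_{2\alpha}\|v-P_nv\|_0$, we get $F(v,v)\le CR^{-2\alpha}\|v\|_{2\alpha}^2$. Therefore $|F(f^\flat,g^\flat)|\le CR^{-2\alpha}\|f^\flat\|_{2\alpha}\|g^\flat\|_{2\alpha}$. Adding the four bounds proves the first claim.

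In \eqref{eq:tn} we may assume that $r\le2\alpha$. The first bound then follows from \eqref{eq:R1} applied to $u^\sharp$, and the second from \eqref{eq:weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $\theta=\alpha+\gamma-p$. We show that, almost surely, $N_n\asymp\psi_n(\theta)$ for large $n$, and that $N_n\to E_1$ if $\theta<0$. The case $\gamma=0$ gives the corresponding statements for $D_n$, and the theorem then follows from Lemma~\ref{lem:reduce}(b).

Put $a=p+d/2$ and $b=a-2\gamma$, both of which exceed $d/2$. We have $N_n=N_n^\flat+\Delta_n$, where
\[
N_n^\flat=\sum_{\lambda_j\le R^2}\tau_j\lambda_j^{\alpha-a}\xi_j^2,\qquad
\Delta_n=\sum_{j,k}G_{jk}\xi_j\xi_k,\qquad
G_{jk}=\tau_j(\lambda_j\lambda_k)^{-a/2}\Delta_n(e_j,e_k).
\]
Lemma~\ref{lem:bilinear} with $r=a-\gamma$ gives
\begin{equation}\label{eq:meanDelta}
|\pE\Delta_n|\le\sum_j|G_{jj}|\le C\max(R^{2\theta},R^{d-2\alpha}).
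\end{equation}
If $\sum_jx_j^2\le1$, the function $\sum_jx_j\tau_j\lambda_j^{-a/2}e_j$ has $\dot H^b$-norm at most $C$. By duality and the same lemma, $\sum_jG_{jk}^2\le CR^{2\alpha-2\bar b}\lambda_k^{-a}\tn{e_k}^2$. Summing over $k$,
\[
\Var\Delta_n\le2\sum_{j,k}G_{jk}^2\le CR^{4\alpha+d-2\bar a-2\bar b}.
\]
The exponent equals $4\theta-d$ if $a,b\le2\alpha$, and it is negative otherwise. In both cases it is strictly smaller than $4\theta_+$, where $\theta_+=\max(\theta,0)$. Since $R$ is a positive power of $n$, (F2) with a large $k$ and the Borel--Cantelli lemma give $\Delta_n-\pE\Delta_n=o(R^{2\theta_+})$ a.s.

The coefficients in $N_n^\flat$ are of order $j^{2\theta/d-1}$. If $\theta<0$, then $N_n^\flat\to E_1$ and $\Delta_n\to0$. If $\theta=0$, then $N_n^\flat-\pE N_n^\flat$ converges, $\pE N_n^\flat\asymp\log n$ and $\Delta_n=O(1)$.

If $\theta>0$, Kolmogorov's strong law gives $N_n^\flat-\pE N_n^\flat=o(R^{2\theta})$, so $N_n=\pE N_n+o(R^{2\theta})$. By \eqref{eq:meanDelta}, $\pE N_n\le CR^{2\theta}$. For the lower bound, Lemma~\ref{lem:bilinear} gives $\gn{e_j}^2\ge\lambda_j^\alpha-CR^{-2\alpha}\lambda_j^{2\alpha}\ge\lambda_j^\alpha/2$ when $\lambda_j\le\eta R^2$, for a small fixed $\eta$. Hence $\pE N_n=\sum_j\tau_j\lambda_j^{-a}\gn{e_j}^2\ge cR^{2\theta}$.
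\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Write $f=\cS X\in\dot H^{p-2\gamma}$.

(i) Let $r=\min(p,p-2\gamma,\alpha)>d/2$ and $\delta=\sigma_e^2/n\asymp R^{-2\alpha}$. Let $\nu_n$ be the empirical measure of $s_1,\ldots,s_n$. For $g,h\in\dot H^r$ define
\[
[g,h]=\sum_j\frac{g_jh_j}{\lambda_j^{-\alpha}+\delta},\qquad
g^\circ=\sum_j\frac{\delta g_j}{\lambda_j^{-\alpha}+\delta}\,e_j,\qquad \tilde g=g-g^\circ\in\cH .
\]
Comparing coefficients gives $(\tilde g,v)_\cC=\delta^{-1}\int g^\circ v\md\nu_\cX$ for $v\in\cH$, and $[g,g]=\|\tilde g\|_\cC^2+\delta^{-1}\|g^\circ\|_0^2$. The multiplier that defines $g^\circ$ is at most $\min(1,\delta\lambda_j^\alpha)$. Together with \eqref{eq:weyl}, this yields
\begin{equation}\label{eq:resid}
\|g^\circ\|_0\le CR^{-r}\|g\|_r,\qquad\|g^\circ\|_\infty\le CR^{d/2-r}\|g\|_r,\qquad\|g^\circ\|_0^2\le\delta[g,g].
\end{equation}
Substituting $u=\tilde g+v$ in \eqref{eq:var} gives
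\[
\gn g^2=\|\tilde g\|_\cC^2+\delta^{-1}|g^\circ|_n^2+\min_{v\in\cH}\{Q_n(v)-2L_g(v)\},
\]
where $Q_n(v)=\|v\|_\cC^2+\delta^{-1}|v|_n^2$ and $L_g(v)=\delta^{-1}\int g^\circ v\md(\nu_n-\nu_\cX)$. The minimum is $-\|L_g\|_*^2$, where $\|\cdot\|_*$ is the Hilbert norm dual to $Q_n^{1/2}$. By polarization,
\begin{equation}\label{eq:compare}
\langle g,X\rangle_n-[g,X]=\delta^{-1}\int g^\circ X^\circ\md(\nu_n-\nu_\cX)-(L_g,L_X)_* .
\end{equation}

Let $g$ be $f$ or $X$. By (F5), the Borel--Cantelli lemma and \eqref{eq:resid}, the first term on the right is, almost surely for large $n$, at most
\[
C\big(\sqrt n\,\|g^\circ\|_\infty\|X^\circ\|_0+\|g^\circ\|_\infty\|X^\circ\|_\infty\big)\log n
\le CR^{d/2-r}\big(1+[X,X]^{1/2}\big)\log n
\]
in modulus. For the second term, Proposition~\ref{prop:regular}(i) and \eqref{eq:R2} give $Q_n(v)\ge c\sum_j(\lambda_j^\alpha+\delta^{-1})v_j^2$. The $\ell_2$-valued function $\Phi(s)=((1+\delta\lambda_j^\alpha)^{-1/2}e_j(s))_j$ satisfies $\|\Phi(s)\|^2\le CR^d\le Cn$ by \eqref{eq:weyl}. Using (F5) again,
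\[
\|L_g\|_*\le C\delta^{-1/2}\Big\|\int g^\circ\Phi\md(\nu_n-\nu_\cX)\Big\|
\le CR^{d/2}\big(\|g^\circ\|_0+n^{-1/2}\|g^\circ\|_\infty\big)\log n\le CR^{d/2-r}\log n .
\]
Since $r>d/2$ and $[X,X]$ is bounded away from zero, the right-hand side of \eqref{eq:compare} is $o([X,X])$ a.s. Therefore
\[
N_n/D_n=\{1+o(1)\}\,[f,X]/[X,X]+o(1).
\]
The ratio $[f,X]/[X,X]$ is the average of the $\tau_j$ with weights $X_j^2/(\lambda_j^{-\alpha}+\delta)$, and these weights increase to $\lambda_j^\alpha X_j^2$. If $E_0<\infty$, the ratio tends to $E_1/E_0\in(0,\infty]$ by monotone convergence. If $E_0=\infty$, the normalized weight of every finite set tends to zero, so the ratio tends to $\lim_j\tau_j\in\{0,1,\infty\}$. Lemma~\ref{lem:reduce} now gives \eqref{eq:star}.

(ii) If $\gamma=0$, then $N_n=D_n$ and Lemma~\ref{lem:reduce} applies. Let $\gamma\ne0$ and $r=p-2\gamma$. Suppose first that $r\ge\alpha$, so that $f\in\cH$. If $X\in\cH$, then $N_n\to E_1$. If $X\notin\cH$, then $\gamma<0$ and $|N_n|/D_n\le\|f\|_\cC D_n^{-1/2}\to0$.

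If $r<\alpha$, then \eqref{eq:region} forces $\gamma\le p-\alpha$. This means that $p\ge p'$, where $p'=2\alpha-r\in(\alpha,2\alpha)$. Lemma~\ref{lem:bilinear} gives $|\Delta_n(f,g)|\le C\|f\|_r\|g\|_{p'}$ uniformly in $n$, and $|\Delta_n(f,g)|\le CR^{-r}\|f\|_r\|g\|_{2\alpha}$. As $\dot H^{2\alpha}$ is dense in $\dot H^{p'}$, it follows that $\Delta_n(f,X)\to0$. Hence $N_n\to E_1<\infty$ and $D_n\to E_0<\infty$.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
For a positive integer $M$, let $U_M^\pm$ be the set of $X\in\dot H^p$ such that $\pm N_n>M(1+D_n)$ for some $n\ge M$. These sets are open, because the point values of $X$ and $\cS X$ are continuous functions of $X\in\dot H^p$. We show that they are dense.

Fix a trigonometric polynomial $X_0$ and a small $\eta>0$. Let $k$ be a large power of two and $n=k^d$, so that the first $n$ locations form a complete grid. With $s^{(1)}$ the first coordinate, put $g_1(s)=\cos(ks^{(1)}/4)$ and $g_2(s)=\cos(5ks^{(1)}/4)$. These functions agree on the grid. They are eigenfunctions of $\cS$, with eigenvalues $\tau'$ and $\tau''$ that satisfy $\tau'\asymp|\tau''-\tau'|\asymp k^{2\gamma}$, since $\gamma\ne0$.

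The vector $(e^{\mathrm i\omega\cdot s_i})_{i\le n}$ is an eigenvector of $\mv\Sigma_n$ with eigenvalue $n\sum_{\omega'\in\omega+k\bbZ^d}(\kappa^2+|\omega'|^2)^{-\alpha}$. Thus $c_k:=\gn{g_1}^2\asymp k^{2\alpha}$, and for large $k$ the function $g_1$ is orthogonal to $X_0$ and $\cS X_0$ in $\langle\cdot,\cdot\rangle_n$. Take
\[
X=X_0+(x-y)g_1+yg_2,\qquad x=\eta^2k^{-\max(p,\alpha)},\qquad y=\pm\eta k^{-p}.
\]
Then $\|X-X_0\|_p\le C\eta$, and
\[
D_n=\gn{X_0}^2+c_kx^2=O(1),\qquad N_n=O(1)+c_kx\{\tau'x+(\tau''-\tau')y\}.
\]
For small $\eta$, the term containing $y$ dominates in the braces. The last product therefore has either sign, according to the sign of $y$, and its modulus is of order $\eta^3k^{2\alpha+2\gamma-p-\max(p,\alpha)}$. The exponent is positive because \eqref{eq:region} fails. So $X\in U_M^\pm$ for large $k$, which proves density.

By Baire's theorem, the intersection of all the sets $U_M^\pm$ is residual. It stays residual when the meager set $\bigcup_{p'>p}\dot H^{p'}$ is removed. For $X$ in this set, $N_n/D_n$ is unbounded above and below, and Lemma~\ref{lem:reduce}(b) completes the proof.
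\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:designs}]
Write $f=\cS X$. For a distribution $\ell$ with finite support and for $t>0$, let
\[
v_t(\ell)^2=\sum_{\omega\in\bbZ^d}(\kappa^2+|\omega|^2)^{-t-d/2}|\ell(e^{\mathrm i\omega\cdot})|^2 .
\]
This is the variance of $\ell$ applied to a field of smoothness $t$. The covariance of $\ell(X)$ and $\ell(f)$ is $v_t(\ell)^2$ with $t=(\nu_X+\nuS)/2$. Let $\mv u_1$ and $\mv u_2$ be the first two coordinate vectors, and let $\nabla_\delta^k$ be the $k$th forward difference at a point $s$ with step $\delta\mv u_1$. As $\delta\to0$, dominated convergence and comparison with integrals show that
\begin{itemize}
\item if $t>k$, then $\delta^{-k}\nabla_\delta^k$ converges in the norm $v_t$ to the derivative $\partial_1^k$ at $s$;
\item if $t=k$, then $v_t(\nabla_\delta^k)^2\asymp\delta^{2k}\log(1/\delta)$;
\item if $t<k$, then $\delta^{-2t}v_t(\nabla_\delta^k)^2\to\int_{\bbR^d}|e^{\mathrm i\omega_1}-1|^{2k}|\omega|^{-2t-d}\md\omega\in(0,\infty)$.
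\end{itemize}
Two consequences will be used. First, $v_{t'}(\nabla_\delta^k)=o(v_t(\nabla_\delta^k))$ if $t\le k$ and $t<t'$. Second, if $\nuS<\nu_X\le1$, the correlation of $\nabla_\delta^1f$ and $\nabla_\delta^1X$ has a limit $\rho<1$. For $\nu_X<1$ this is the strict Cauchy--Schwarz inequality for the integrals above, and for $\nu_X=1$ the limit is zero.

(i) The quantities $N_n$ and $D_n$ depend only on the set of locations. We claim that there is $c>0$ such that, for every $M$, every finite set $S$ has a finite superset on which $\bbP(N/D<-M)\ge2c$. Given the claim, we apply it with $M=1,2,\ldots$, adding one more point of a fixed dense sequence between the steps. The result then follows because $B_n$ converges.

To prove the claim, choose $s\notin S$ and let $k=\lceil\nuS\rceil$. If $k=1$, add the points $s$ and $s+\delta\mv u_1$ to $S$, and put $\ell^\delta=\delta^{-1}\nabla_\delta^1$. If $k\ge2$, let $\nu_*=\min(\nu,\nu_X)$, $s'=s+k\delta\mv u_1$ and $\delta'=\{v_{\nuS}(\nabla_\delta^k)v_{\nu_*}(\nabla_\delta^k)\}^{1/2}$. Add the points $s+j\delta\mv u_1$, $0\le j<k$, and the point $s'+\delta'\mv u_2$, and put
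\[
\ell^\delta(u)=\{\nabla_\delta^ku+u(s'+\delta'\mv u_2)-u(s')\}/\delta' .
\]
The value at $s'$ cancels, so $\ell^\delta$ only involves the added points. In both cases $V:=v_{\nuS}(\ell^\delta)\to\infty$. Moreover, $\ell^\delta$ converges in $v_\nu$ to a first derivative at $s$, namely $\partial_1$ if $k=1$ and $\partial_2$ if $k\ge2$. It does so in $v_{\nu_X}$ as well if $\nu_X>1$, which is always the case when $k\ge2$.

Let $L_\delta$ be the vector consisting of the evaluations on $S$, the functionals $\delta^{-j}\nabla_\delta^j$ for $0\le j<k$, and, in the last position, $\ell^\delta$. Its entries form a basis of the span of the evaluations on the enlarged set. If $\mv\Gamma_\delta$ is the covariance matrix of $L_\delta\epsilon$, we therefore have
\[
N=(L_\delta f)^\top\mv\Gamma_\delta^{-1}L_\delta X,\qquad D=(L_\delta X)^\top\mv\Gamma_\delta^{-1}L_\delta X .
\]
Since $k-1<\nuS$, all entries of $L_\delta f$ and $L_\delta X$ except possibly the last converge in mean square. Also, $\mv\Gamma_\delta$ converges to a matrix $\mv\Gamma$, which is nonsingular because the limiting functionals are linearly independent distributions.

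If $\nu_X>1$, then $L_\delta X$ converges in mean square to a nondegenerate Gaussian vector $\mv G$. The standard Gaussian variable $\ell^\delta(f)/V$ has covariance tending to zero with each $\xi_j$, since $\ell^\delta(e_j)$ stays bounded. It is thus asymptotically independent of $\mv G$. Hence $V^{-1}N/D$ converges in law to $Z(\mv\Gamma^{-1}\mv G)_{\rm last}/(\mv G^\top\mv\Gamma^{-1}\mv G)$, where $Z$ is standard Gaussian and independent of $\mv G$. This law is symmetric and has no atom at zero, so $\bbP(N/D<-M)\to1/2$.

If $\nu_X\le1$, then $k=1$, $V':=v_{\nu_X}(\ell^\delta)\to\infty$ and $V/V'\to\infty$. Now $(V'/V)N/D$ converges in law to $Z/Z'$, where $Z$ and $Z'$ are standard Gaussian with correlation $\rho<1$. Thus $\bbP(N/D<-M)\to\bbP(ZZ'<0)>0$. In both cases the limit does not depend on $S$ or $M$, which proves the claim.

(ii) Here $p<\alpha$ and $\gamma>0$, so $\beta_*$ is infinite and $B_n\to0$. For $\alpha=1$, the interpolant $P_nu$ solves $v''=\kappa^2v$ between the locations. If $s_n$ is inserted between neighbors at distances $\delta_-$ and $\delta_+$, the functional in \eqref{eq:innov} is therefore
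\[
\ell_n(u)=\frac{u(s_n)-a_-u(s_n-\delta_-)-a_+u(s_n+\delta_+)}{\varsigma},\qquad
a_\pm=\frac{\sinh(\kappa\delta_\mp)}{\sinh(\kappa\delta_-+\kappa\delta_+)},
\]
where $\varsigma^2\asymp\min(\delta_-,\delta_+)$.

We modify a dyadic design. When a grid has just been completed, we insert the point $\delta=2\pi2^{-l}$ ahead of its turn, for a large $l$. We then resume the dyadic order until the grid of spacing $\delta$ is complete, and repeat. At an early insertion, $\varsigma\ell_n(u)$ differs from $u(\delta)-u(0)$ by $O(\delta)$ times values of $u$ on the current grid. The increment $\ell_n(f)\ell_n(X)$ of $N_n$ is thus of order $\delta^{\nu_X+\nuS-1}\to\infty$ in probability, and it is negative with probability tending to $\bbP(ZZ'<0)>0$. Choosing each $l$ large enough, we get $\bbP(N_n<0)\ge c$ at every early insertion. With probability at least $c$, then, $N_n<0$ at infinitely many of them.

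By the proof of Theorem~\ref{thm:regular}, almost surely $N_n>0$ and $D_n\asymp h^{2\nu_X-2}$ on all complete grids of sufficiently small spacing $h$. With probability at least $c$, there are consequently infinitely many ordinary steps at which $N_{n-1}<0\le N_n$. Such a step bisects a cell of the last complete grid, of spacing $h$ say, and has $\delta_\pm\in[h/4,h/2]$. By Kolmogorov's continuity theorem, $X$ and $f$ are a.s.\ H\"older continuous of all orders below $\nu_X$ and $\nuS$, respectively. Since $a_-+a_+=1+O(h^2)$ and $D_n$ is nondecreasing, at these steps and for every $\eta>0$,
\[
0\le\frac{N_n}{D_n}\le\frac{|\ell_n(f)\ell_n(X)|}{D_n}\le C\,\frac{h^{\nu_X+\nuS-1-\eta}}{h^{2\nu_X-2}}=Ch^{1+\nuS-\nu_X-\eta},
\]
with a random constant $C$. The right-hand side tends to zero for small $\eta$, because $\nu_X<1$.
\end{proof}

\end{document}
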